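\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\vspace{8mm}\noindent{\bf #1}\par\nopagebreak\vspace{4mm}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cP}{{\cal P}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf SINGLE-INTEGRAL REPRESENTATIONS OF PLANAR\\
TWO-LOOP DIAGRAMS WITH ARBITRARY MASSES}

\head{INTRODUCTION}

Electroweak predictions at two loops require diagrams in which every line may carry a different mass. Closed formulas are rare, so one tries to leave as few integrations as possible to the computer. For the planar vertex function Czarnecki \cite{cz}, using the method of \cite{ckk}, left two, with dilogarithms in the integrand. Two integrations also remain in the more recent methods for general two-loop diagrams \cite{gpsz,hhm}.

To my knowledge, single integrals for general kinematics have been found only in two classes of diagrams. The first consists of two-point functions and diagrams with a self-energy subloop \cite{bbbb,bb}. In the second, the line common to both loops is massless. The double box is then an integral over a one-loop hexagon \cite{psv}, even when the outer lines are massive \cite{ht}, and similar formulas hold for the massless pentabox and double pentagon \cite{swz}. These derivations use the conformal form of the common propagator, which a mass destroys. For general masses Doran, Harder and Vanhove \cite{dhv} proved, by a birational map and a fibration in quadrics, that the Hodge structure of planar two-loop graph hypersurfaces comes from curves. They left the behaviour of the integrand under such fibrations as a question.

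The aim of this paper is to obtain single integrals with arbitrary masses on all lines. The next section gives a change of variables which turns a planar two-loop diagram into one integral over a function of one-loop type. I apply it first to the vertex with six different masses and three off-shell legs. The result, eq.~(\ref{vertex}), is a single integral of logarithms and dilogarithms. The following two sections extend it to the double box, eq.~(\ref{six}), and to any number of external legs, eq.~(\ref{general}). There the integrand still consists of dilogarithms, now multiplied by incomplete elliptic integrals. The last section deals with higher loops and with the cases not covered.

\head{REDUCTION TO A ONE-LOOP FUNCTION}

In a planar two-loop diagram which does not factorize, the loops share one line. The other lines form two chains $L$ and $R$, with $a$ and $b$ members. The denominators are
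\[
P=m^2-(k-l)^2,\qquad P_i=m_i^2-(k-x_i)^2,\qquad P_j=m_j^2-(l-x_j)^2,
\]
where $i\in L$, $j\in R$, and the $x$'s are sums of external four-momenta. We define
\begin{equation}
I_{ab}=\int\!\!\int\frac{d^Dk\,d^Dl}{(i\pi^{D/2})^2}\,
\frac{1}{P\prod_{i\in L\cup R}P_i},\qquad
Y_{ij}=\frac{m_i^2+m_j^2-(x_i-x_j)^2}{2},
\end{equation}
and assume that
\begin{equation}
{\rm Re}\,m^2>0,\qquad {\rm Re}\,Y_{ij}>0\quad\mbox{for all } i,j.
\label{pos}
\end{equation}
This holds for positive masses and Euclidean momenta. It also covers all real Minkowski momenta, above thresholds too, if every squared mass has a negative imaginary part (a width, or $-i\eta$). In that case we use the homogeneity relation
$I_{ab}(Y,m^2)=i^{a+b+1-D}I_{ab}(iY,im^2)$, whose right-hand side satisfies (\ref{pos}). The vectors $x_i$ are then multiplied by a phase, which does not affect the algebra below.

With Schwinger parameters $\alpha_i$ for the chains and $z$ for the common line,
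\begin{align}
I_{ab}&=\int_0^\infty dz\,d^{a+b}\alpha\;U^{-D/2}e^{-\Phi},\qquad U=AB-z^2,
\nonumber\\
\Phi&=zm^2+\sum_i\alpha_i(m_i^2-x_i^2)
+\frac{Br_L^2+Ar_R^2+2z\,r_L\cdot r_R}{U}.
\label{schw}
\end{align}
Here $A=z+\sum_L\alpha_i$, $B=z+\sum_R\alpha_j$, and $r_{L,R}=\sum_{L,R}\alpha_ix_i$.
We introduce new variables $\xi_i>0$ and $0<\rho<1$, with the abbreviations
\[
t=\rho^2,\qquad S=\sum_L\xi_i,\qquad T=\sum_R\xi_j,\qquad
u=S+\rho T,\qquad v=T+\rho S,
\]
and substitute
\begin{equation}
\alpha_i=u\,\xi_i\ \ (i\in L),\qquad \alpha_j=v\,\xi_j\ \ (j\in R),\qquad
z=\frac{\rho uv}{1-t}.
\label{change}
\end{equation}
Since $(1-t)S+\rho v=u$ and $(1-t)T+\rho u=v$, this gives
\[
A=\frac{u^2}{1-t},\qquad B=\frac{v^2}{1-t},\qquad U=\frac{u^2v^2}{1-t}.
\]
The map is one-to-one onto the whole region of integration. Its inverse is given by $\rho=z/\sqrt{AB}$, $u=\sqrt{(1-t)A}$ and $v=\sqrt{(1-t)B}$.

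Ratios of parameters within a chain are unchanged, so the Jacobian equals
$u^{a-1}v^{b-1}\,\partial(A,B,z)/\partial(S,T,\rho)$. At fixed $\rho$ the map $(S,T)\mapsto(\sqrt A,\sqrt B)$ is linear with unit determinant, and $z=\rho\sqrt{AB}$. Hence the Jacobian is $4AB\,u^{a-1}v^{b-1}$.

With $X_{L,R}=\sum_{L,R}\xi_ix_i$ the exponent becomes
\begin{align}
\Phi={}&u\sum_L\xi_i(m_i^2-x_i^2)+v\sum_R\xi_j(m_j^2-x_j^2)\nonumber\\
&+X_L^2+X_R^2+2\rho X_L\cdot X_R+\frac{m^2\rho uv}{1-t}.
\label{phi}
\end{align}
Every term is quadratic in $\xi$, including the one with the mass of the common line. Using $uv=\rho(S^2+T^2)+(1+t)ST$ we find $\Phi=\xi^TG\xi$, where
\begin{equation}
G_{ij}=\begin{cases}
Y_{ij}+\mu & \mbox{$i,j$ in the same chain},\\[1mm]
\rho\,(Y_{ij}+\mu+m^2/2) & \mbox{$i,j$ in different chains},
\end{cases}
\qquad \mu=\frac{m^2t}{1-t}.
\label{G}
\end{equation}
We have thus obtained
\begin{equation}
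I_{ab}=4\int_0^1d\rho\,(1-t)^{D/2-2}\int_0^\infty d^{a+b}\xi\;
u^{a+1-D}\,v^{b+1-D}\,e^{-\xi^TG\xi}.
\label{master}
\end{equation}

The normalization and the mass term can be checked on the vacuum diagram with $a=b=1$, $m_i=x_i=0$ and $2<D<3$. Integrating over $uv$, and over $u/v$ between $\rho$ and $1/\rho$, we get
\begin{align*}
I_{11}&=\Gamma(3-D)(m^2)^{D-3}\int_0^1dt\,t^{D/2-2}(1-t)^{-D/2}\ln\frac1t\\
&=-\Gamma(3-D)\,\Gamma(D/2-1)\,\Gamma(1-D/2)\,(m^2)^{D-3},
\end{align*}
which is the standard value.

From now on $D=4$ and $a,b\ge2$. By (\ref{pos}), ${\rm Re}\,\xi^TG\xi$ exceeds a fixed positive multiple of $S^2+T^2$. Also $u\ge S$ and $v\ge T$. The inner integral in (\ref{master}) therefore converges absolutely and is bounded in $\rho$. By dominated convergence it vanishes as $\rho\to1$, where ${\rm Re}\,\mu\to\infty$.

For a symmetric matrix $G$ of any size let
\[
E=e^{-\xi^TG\xi},\qquad H[G]=\int_0^\infty d\xi\,E,\qquad
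\Delta=\det G,\qquad K=G^{-1}.
\]
For a $4\times4$ matrix the radial integration gives
\begin{equation}
2H[G]=\int_0^\infty d^4\xi\,\frac{\delta(1-\sum\xi_i)}{(\xi^TG\xi)^2}\equiv D_0[G].
\end{equation}
This is the ordinary one-loop box with squared masses $G_{ii}$ and invariants $G_{ii}+G_{jj}-2G_{ij}$. It is a combination of logarithms and dilogarithms \cite{tv}. For complex entries we mean its analytic continuation over the convex domain ${\rm Re}\,G_{ij}>0$.

Larger matrices are reduced by Schl\"afli's differential formula, which I derive in the Gaussian form due to Plackett \cite{plackett}. Let a prime denote $d/d\rho$, let $\partial_i=\partial/\partial\xi_i$, and let $G^{(ij)}$ be $G$ without the rows and columns $i,j$. From $K'=-KG'K$ we have
\[
\sum_{i,j}K'_{ij}\,\partial_i\partial_jE=4\Big(E'+\frac{\Delta'}{2\Delta}E\Big).
\]
The second derivatives are integrated with the help of
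\begin{equation}
\int\partial_i\partial_jE=H[G^{(ij)}]\quad(i\ne j),\qquad
K_{ii}\int\partial_i^2E=-\sum_{j\ne i}K_{ij}H[G^{(ij)}].
\label{second}
\end{equation}
The latter relation follows by applying $\partial_i$ to $\sum_jK_{ij}\partial_jE=-2\xi_iE$, because $\xi_iE$ vanishes at $\xi_i=0$ and at infinity. Together they give
\begin{align}
H'+\frac{\Delta'}{2\Delta}H&=\frac12\sum_{i<j}\Omega_{ij}\,H[G^{(ij)}],
\label{schl}\\
\Omega_{ij}&=K'_{ij}-\frac{K_{ij}}2
\left(\frac{K'_{ii}}{K_{ii}}+\frac{K'_{jj}}{K_{jj}}\right).
\label{Omega}
\end{align}
If $K_{ii}$ vanishes identically, the term $K'_{ii}/K_{ii}$ is absent. Consequently, for any function $r(\rho)$,
\begin{equation}
rH=(wH)'-\frac w2\sum_{i<j}\Omega_{ij}H[G^{(ij)}],\qquad
w=\sqrt\Delta\int^\rho\frac{r\,d\rho}{\sqrt\Delta}.
\label{parts}
\end{equation}
An integration by parts of this kind was used in \cite{ch} to lower the weight of an integrand.

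All functions $H$ below are holomorphic near the interval $0<\rho<1$. If a coefficient is singular at a point of this interval, we let the path avoid that point on a small semicircle. Roots and logarithms are continued along the path, and limits at its ends are taken for the complete integrand.

\head{VERTEX FUNCTION AT ARBITRARY MOMENTUM TRANSFER}

With the lines numbered as in \cite{cz} we have $L=\{1,2\}$, $R=\{4,5,6\}$, $m=m_3$, and
\[
x_1=x_4=p_1,\qquad x_2=x_5=-p_2,\qquad x_6=0,\qquad p_3=-p_1-p_2 .
\]
The vertex function of that paper is $V=-\pi^4I_{23}$. Formula (\ref{master}) now contains the factor $1/u=\int_0^\infty d\xi_0\,e^{-\xi_0u}$. We absorb it by adding an index $0$ to the chain $L$, with
\begin{equation}
G_{00}=0,\qquad G_{0i}=\tfrac12\ \ (i=1,2),\qquad G_{0j}=\tfrac12\rho\ \ (j\in R).
\label{zero}
\end{equation}
Then $G$ is a $6\times6$ matrix and $I_{23}=4\int_0^1d\rho\,H[G]$.

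The derivation of (\ref{schl}) remains valid although $G_{00}=0$. It involves at most two powers of $\xi_0$, which produce at worst $u^{-3}$. Since $u\ge\rho(S+T)$, this is integrable over the five remaining variables. In the same way the boxes containing the index $0$ converge. They are boxes with one massless line.

To find $\Delta$ we regard the denominators as vectors, as in the embedding formalism used in \cite{psv,swz}. Let $\cP$ be the six-dimensional space of polynomials $p(k)=\gamma+2n\cdot k-\sigma k^2$, with the non-degenerate product
\begin{equation}
(p,\tilde p)=n\cdot\tilde n+\tfrac12(\sigma\tilde\gamma+\tilde\sigma\gamma).
\end{equation}
Then $(P_i,P_j)=Y_{ij}$, $(1,P_i)=\frac12$ and $(1,1)=0$. The index $0$ therefore stands for the denominator $P_0=1$.

The last term of (\ref{phi}) is proportional to $u$ and can be removed by a shift of $\xi_0$, so $\Delta$ does not depend on $m$. At $m=0$, $G$ is the Gram matrix of $(1,P_1,P_2\,|\,P_4,P_5,P_6)$ with the off-diagonal blocks multiplied by $\rho$. Let $f$ and $\tilde f$ be the components of $1$ and $P_6$ orthogonal to $P_4$ and $P_5$. As $P_1-P_4$ and $P_2-P_5$ are constants, we can pass to the vectors $(P_4,P_5,f\,|\,P_4,P_5,\tilde f)$ without changing the determinant. The matrix then splits into two blocks, and
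\[
\Delta=\Delta(0)\,(1-t)^2(1-\kappa t),\qquad
\kappa=\frac{(f,\tilde f)^2}{(f,f)(\tilde f,\tilde f)}
=1-\frac{[0456]\,[45]}{[045]\,[456]}.
\]
The square brackets denote Gram determinants of the corresponding $P$'s; the case $[45]=0$ follows by continuity. In terms of the K\"all\'en function $\lambda$,
\[
[45]=-\tfrac14\lambda(p_3^2,m_4^2,m_5^2),\qquad [045]=-\tfrac14p_3^2,\qquad
[0456]=\tfrac1{16}\lambda(p_1^2,p_2^2,p_3^2).
\]
Further $[456]=\det Y_R$, where $Y_R=(Y_{ij})_{i,j\in R}$, and $\Delta(0)=-\frac14p_3^2\det Y_R$.

Assume $\Delta(0)\ne0$, and apply (\ref{parts}) with $r=1$ and $w(0)=0$. Because of the double root of $\Delta$ the function $w$ is elementary. The term $wH$ vanishes at $\rho=0$, where $H$ is bounded, and at $\rho=1$, where $w$ is bounded and $H\to0$. We arrive at
\begin{equation}
\boxed{\;V=\pi^4\int_0^1d\rho\;\frac{\rho(1-\rho^2)}{2y}\,\ln\frac{1+y}{1-y}\;
\sum_{i<j}\Omega_{ij}\,D_0[G^{(ij)}]\;}
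\label{vertex}
\end{equation}
with
\begin{equation}
y^2=\frac{(1-\kappa)\rho^2}{1-\kappa\rho^2},\qquad
1-\kappa=\frac{\lambda(p_1^2,p_2^2,p_3^2)\,\lambda(p_3^2,m_4^2,m_5^2)}
{16\,p_3^2\,\det Y_R}.
\label{y}
\end{equation}
The sum runs over the fifteen pairs from $\{0,1,2,4,5,6\}$. The matrix $G$ is given by (\ref{G}) and (\ref{zero}), and the $\Omega_{ij}$ are the rational functions (\ref{Omega}). Compared with \cite{cz,ckk}, one integration has been removed, and no function beyond the dilogarithm has appeared.

If $\Delta(0)=0$ but $\Delta$ does not vanish identically, as happens for a generic light-like $p_3$, one may take any regular lower limit in (\ref{parts}). The resulting $w$ still tends to zero at $\rho=0$, and it replaces the factor in front of the sum in (\ref{vertex}).

\head{DOUBLE BOX AND DOUBLE TRIANGLE}

For $a=b=3$ the powers of $u$ and $v$ in (\ref{master}) vanish, so $I_{33}=4\int_0^1d\rho\,H[G]$. We compute $\Delta$ in a way which will also serve in the next section.

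Let $J$ be the operator on $\cP$ which maps $p$ to the constant polynomial $2\sigma$. Then $(p,J\tilde p)=\sigma\tilde\sigma$ and $J^2=0$. On $\cP\oplus\cP$ let $\langle\ ,\ \rangle$ be the sum of the two products, and let a hat place a polynomial in the first or second summand according to its chain. Equations (\ref{G}) and (\ref{zero}) say that
\[
G_{ij}=\langle\hat P_i,\cG\hat P_j\rangle,\qquad
\cG=(1+\mu J)\begin{pmatrix}1&\rho M\\ \rho M&1\end{pmatrix},\qquad
M=1+\tfrac12m^2J .
\]
Since $1-tM^2=(1-t)(1-\mu J)$, we have
\begin{equation}
\cG^{-1}=\frac1{1-t}\begin{pmatrix}1&-\rho M\\ -\rho M&1\end{pmatrix},\qquad
\det\cG=(1-t)^6 .
\label{inverse}
\end{equation}

Let $W=W_L\oplus W_R$ be the span of the $\hat P_i$, let $d$ be their number, and suppose $\Delta(0)\ne0$. Choose complex orthonormal bases $e_r$ of $W_L^\perp$ and $\tilde e_s$ of $W_R^\perp$, and put $C_{rs}=(e_r,M\tilde e_s)$. This matrix does not depend on $\rho$. By Jacobi's theorem, the minor of $\cG$ on $W$ equals $\det\cG$ times the minor of $\cG^{-1}$ on $W^\perp$. Hence
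\begin{equation}
\Delta=\Delta(0)\,(1-t)^{d-6}\det(1-t\,C^TC).
\label{det}
\end{equation}
For $d=6$ this is a polynomial in $t$ of degree at most three. In particular, the function $w$ belonging to $r=1$ is bounded at $\rho=1$, whatever the order of the zero of $\Delta$ there. The boundary terms vanish as before, and the double box with seven arbitrary masses is
\begin{equation}
\boxed{\;I_{33}=-\int_0^1d\rho\;w\sum_{i<j}\Omega_{ij}\,D_0[G^{(ij)}],\qquad
w=\sqrt\Delta\int_0^{\rho^2}\frac{dt}{2\sqrt{t\,\Delta}}\;}
\label{six}
\end{equation}
The integral in $w$ is an incomplete elliptic integral of the first kind.

The same formula holds for the double triangle $I_{22}$, with up to four external legs, after one modification. Let $L=\{1,2\}$ and $R=\{3,4\}$, and add the denominator $1$ to both chains, with indices $0$ and $\bar0$. In the basis $(1,P_1,P_2-P_1\,|\,1,P_3,P_4-P_3)$ we find
\[
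\Delta=\tfrac1{16}(1-t)^2\left[p^2q^2-t\,(p\cdot q)^2\right],\qquad
p=x_2-x_1,\quad q=x_4-x_3 .
\]
Thus $w$ is the elementary function in (\ref{vertex}), with $\kappa=(p\cdot q)^2/(p^2q^2)$. We assume that $p^2$, $q^2$, $[12]$ and $[34]$ are non-zero, so that $\Delta$ and all $K_{ii}$ are non-zero at $\rho=0$.

The six boxes which contain both $0$ and $\bar0$ diverge. We therefore derive (\ref{schl}) with $G_{0\bar0}=\delta/2>0$, for which all integrals converge. In such a box we normalize the other two parameters to $x$ and $1-x$, and call their quadratic form $Q$. Integration over $\xi_0$ and $\xi_{\bar0}$ gives
\[
D_0=\int_0^1\frac{dx}{uv-\delta Q}\ln\frac{uv}{\delta Q}
=\int_0^1\frac{dx}{uv}\ln\frac{uv}{Q}-\ln\delta\int_0^1\frac{dx}{uv}+o(1).
\]
The left-hand side of (\ref{schl}) has a limit as $\delta\to0$, because $H$ converges locally uniformly in complex $\rho$. The $\Omega_{ij}$ change only by $O(\delta)$. Hence the terms with $\ln\delta$ cancel in the sum. Formula (\ref{six}) then gives $I_{22}$ if each of these six boxes is replaced by $\int_0^1dx\,\ln(uv/Q)/(uv)$. This again yields dilogarithms, since $u$ and $v$ are linear in $x$ and $Q$ is quadratic.

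\head{ANY NUMBER OF EXTERNAL MOMENTA}

Now let $a,b\ge2$ be arbitrary. A chain with two lines is supplemented by the denominator $1$ and is counted as having three members. We allow a numerator of degree at most $a-3$ in $k$ and at most $b-3$ in $l$, which includes every scalar diagram. Besides (\ref{pos}) we assume that, within each chain, the Gram determinants of any two, three, four or five denominators are non-zero.

The first step is a standard reduction of the integrand, cf.~\cite{bht}. The $k$-dependence of the numerator is a sum of products of $a-3$ elements of $\cP$. Any basis $p_\alpha$ of $\cP$ with Gram matrix $g$ satisfies
\[
\sum_{\alpha,\beta}(g^{-1})_{\alpha\beta}\,p_\alpha(k)\,p_\beta(k)=0,
\]
as one sees in the basis $1,-k^2,2k^\mu$. If $a\ge5$, take as a basis five denominators and a vector $e$ orthogonal to them. The identity expresses $e(k)^2$ through products of these denominators. Since $a-3\ge2$, every term of the numerator can then be made to cancel a denominator, which lowers both $a$ and the degree by one. At $a=4$ we subtract a multiple of a denominator to make the numerator linear, $N(k)=\gamma+2n\cdot k$.

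After treating the chain $R$ in the same way, we are left with the diagrams of the previous sections and two new ones. These are $(a,b)=(4,3)$ with numerator $N(k)$, or its mirror image, and $(4,4)$ with numerator $N(k)\tilde N(l)$.

In the Gaussian integration leading to (\ref{schw}), $k$ is replaced by
\[
\bar k=\frac{Br_L+zr_R}{U}=\frac{X_L+\rho X_R}{u},
\]
and similarly for $l$. The product $k^\mu l^\nu$ becomes $\bar k^\mu\bar l^\nu-g^{\mu\nu}\rho/(2uv)$. The denominators $u$ and $v$ cancel the factors present in (\ref{master}). With
\[
\ell=uN(\bar k)=2\sum_i\xi_i\langle\hat N,\cG\hat P_i\rangle
\]
and the analogous $\tilde\ell$, the two integrands in $4\int d\rho\int d\xi$ are
\[
\ell E\qquad\mbox{and}\qquad
\big(\ell\tilde\ell-2\langle\hat N,\cG\hat{\tilde N}\rangle\big)E .
\]
Write $\hat N=\sum c_i\hat P_i+N_\perp$ with $\cG N_\perp\in W^\perp$, and likewise for $\tilde N$. The coefficients $c_i=\sum_jK_{ij}\langle\hat P_j,\cG\hat N\rangle$ are rational in $\rho$. The integrands become
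\[
-\sum_ic_i\partial_iE\qquad\mbox{and}\qquad
\sum_{i,j}c_i\tilde c_j\,\partial_i\partial_jE-2\chi E,\qquad
\chi=\langle N_\perp,\cG\tilde N_\perp\rangle .
\]
The derivatives integrate to functions $H$ of $6\times6$ submatrices of $G$, directly in the first case and by (\ref{second}) in the second.

There remains the term $-2\chi H[G]$ with an $8\times8$ matrix. Let $\nu$ and $\tilde\nu$ be the components of $N$ and $\tilde N$ along the $e_r$ and $\tilde e_s$. The block of $\cG^{-1}$ on $W^\perp$ maps $\cG N_\perp$ to $(\nu,0)$. Inverting this block with the help of (\ref{inverse}), we get
\[
\chi=\rho(1-t)\,\nu^TC(1-t\,C^TC)^{-1}\tilde\nu=\rho(1-t)\frac{\beta(t)}{q(t)} .
\]
Here $C$ is a $2\times2$ matrix, so $\beta$ is linear and $q=\det(1-tC^TC)=1+q_1t+q_2t^2$. By (\ref{det}), $\Delta=\Delta(0)(1-t)^2q$. Thus for $r=-2\chi$ the function $w$ in (\ref{parts}) is
\[
w_8=-(1-t)\sqrt q\int\frac{\beta\,dt}{q^{3/2}} .
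\]
It can be chosen rational. Indeed,
\[
\frac{d}{dt}\,\frac{s_0+s_1t}{\sqrt q}
=\frac{(s_1-\frac12q_1s_0)+(\frac12q_1s_1-q_2s_0)\,t}{q^{3/2}},
\]
and every linear $\beta$ arises in this way if $q_1^2\ne4q_2$. Otherwise $q=(1-\zeta t)^2$, and $\beta/(1-\zeta t)^3$ has a rational primitive with at most a double pole. In both cases $w_8$ is bounded at $\rho=0$ and $\rho=1$.

Equation (\ref{parts}) therefore reduces this term also to $6\times6$ matrices with rational coefficients. At $\rho=0$ the matrix $G$ is block diagonal, so the boundary term contributes $-w_8(0)D_0[Y_L]D_0[Y_R]$ to the diagram.

Apart from such products the diagram is now $\int_0^1d\rho\sum_sr_sH_s$, where the $H_s$ belong to $6\times6$ matrices and the $r_s$ are rational. By our assumption on the Gram determinants, the $r_s$ are regular at $\rho=0$ and $\Delta_s(0)\ne0$. We apply (\ref{parts}) once more, with
\begin{equation}
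w_s=\sqrt{\Delta_s}\int_0^\rho\frac{r_s\,d\rho}{\sqrt{\Delta_s}} .
\label{ws}
\end{equation}
By (\ref{det}), $\Delta_s$ is at most cubic in $t$. In the variable $t$ the even part of $r_s$ leads to the root $\sqrt{t\Delta_s}$ and the odd part to $\sqrt{\Delta_s}$. So $w_s$ contains only elementary functions and incomplete elliptic integrals.

It remains to treat the total derivatives $(w_sH_s)'$. At $\rho=0$ we have $w_s=O(\rho)$, while $H_s$ grows at most like $\ln\rho$, through the factor $1/u$ of a supplemented chain. This end does not contribute.

At $\rho=1$ the individual $r_s$ may have poles, so the $w_s$ may grow like a power. After the radial integration, $H_s$ is the integral over the simplex $S+T=1$ of $\Phi^{-3}$, or of $(2u\Phi^2)^{-1}$ if the index $0$ is present. On this simplex $(1-t)\Phi$ and $u$ are polynomials in $\rho$ and $\xi$, and at $\rho=1$ they equal $m^2$ and $1$. Hence $H_s$ is holomorphic at $\rho=1$. Its Taylor coefficients there are integrals of polynomials in $\xi$, and so are rational in the masses and invariants. Let $\tau_s$ be a Taylor polynomial of such high order that $w_s(H_s-\tau_s)\to0$ as $\rho\to1$. Under the integral we may then replace $(w_sH_s)'$ by $(w_s\tau_s)'$, in which $w_s'=r_s+w_s\Delta_s'/(2\Delta_s)$.

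We have shown that every diagram specified at the beginning of this section has the form
\begin{equation}
\boxed{\;I=\sum_{L',R'}c_{L'R'}\,D_0[Y_{L'}]\,D_0[Y_{R'}]
+\int_0^1d\rho\,\Big(f(\rho)+\sum_Ff_F(\rho)\,D_0[G_F]\Big)\;}
\label{general}
\end{equation}
Here $L'\subset L$, $R'\subset R$ and $F\subset L\cup R$ run over sets of four indices, and $G_F$ is the corresponding submatrix of $G$. For the double triangle six boxes are modified as described above. The $c_{L'R'}$ are algebraic in the masses and momenta. The functions $f$ and $f_F$ are linear combinations of $1$ and the $w_s$, with coefficients rational in $\rho$, and the steps above determine them.

\head{HIGHER LOOPS AND DIVERGENT INTEGRALS}

The substitution (\ref{change}) extends to a planar diagram with $h$ loops. Suppose that every loop has an outer line, and that two loops $r,s$ share at most one line $e$, of mass $m_e$. Put $\alpha_i=u_r\xi_i$ for the outer lines of the loop $r=r(i)$, and $z_e=\rho_eu_ru_s$, where $u_r^2$ is the sum of all Schwinger parameters around the loop $r$.

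The quadratic form in the loop momenta then has the matrix $u_r\Lambda_{rs}u_s$. Here $\Lambda_{rr}=1$, $\Lambda_{rs}=-\rho_e$ for adjacent loops, and the other entries vanish. Its row sums give $\Lambda u=S$, with $S_r=\sum_{r(i)=r}\xi_i$, so $u$ is again linear in $\xi$. Conversely, if all $\rho_e>0$ and $\Lambda$ is positive definite, then $\Lambda^{-1}=\sum_n(1-\Lambda)^n$ has non-negative entries, and all $\xi_i>0$ are allowed. The Jacobian, computed as before, is $2^h\prod_ru_r^{n_r}/\det\Lambda$, where $n_r$ is the number of lines around the loop $r$. Whenever the Schwinger integral converges we obtain
\begin{align}
I&=2^h\int_{\rho_e>0,\;\Lambda>0}\frac{\prod_ed\rho_e}{(\det\Lambda)^{1+D/2}}
\int_0^\infty d\xi\,\prod_ru_r^{n_r-D}\,e^{-\Phi},\nonumber\\
\Phi&=\sum_{i,j}(\Lambda^{-1})_{r(i)r(j)}Y_{ij}\,\xi_i\xi_j+\sum_em_e^2\rho_eu_ru_s .
\end{align}
For a ladder of boxes in four dimensions all powers of $u_r$ vanish. With arbitrary masses it is therefore an $(h-1)$-fold integral of the function $H$ of $2h+2$ variables, the one-loop polygon studied in \cite{rsvv}. Such a representation was known for massless rungs \cite{psv,cht}.

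Returning to two loops, the only ultraviolet divergent planar scalar diagrams are those with $a=1$ or $b=1$. They contain a self-energy subloop and are reduced to single integrals by the dispersion method of \cite{bbbb}. The same method applies, after partial fractions, to the vertex at $p_3=0$, where our $\Delta$ vanishes identically.

I have not treated infrared divergent diagrams or numerators of higher degree than stated. For real masses above thresholds the limit $\eta\to0$ is to be taken after the integration over $\rho$. The formulas have been derived analytically, and their numerical performance has not been tested. Finally, the results do not include crossed diagrams. These can involve K3 surfaces \cite{dhv,spectrum}, and I do not expect a representation like (\ref{general}) for them.

\end{document}
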